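\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Po}{\mathcal{P}}

\begin{document}

\title{Long pulses of arbitrary shape in the photon fluid with self-steepening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a long light pulse in a normal dispersion fiber with self-steepening, described by the modified nonlinear Schr\"odinger equation. Whitham theory gives the evolution of a single jump in this model. We treat an arbitrary bounded, finite-energy, modulationally stable input, which may have any number of jumps and may cross the line where genuine nonlinearity fails any number of times. We prove that the intensity has a weak semiclassical limit at every distance, before and after wave breaking, and we give a formula for it. The input splits into spectral components whose motion is found from one convex minimization problem. It follows that contact dispersive shocks superpose linearly in the mean intensity. For pulses at the instability threshold the limit is obtained in closed form.
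\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The fronts of an intense pulse in a normal dispersion fiber steepen and break, and the breaking is resolved by expanding wave trains called dispersive shock waves (DSWs) \cite{eh,xu}. When self-steepening is included, the envelope obeys the modified nonlinear Schr\"odinger (mNLS) equation
\begin{equation}\label{mnls}
 i\e q_x+\frac{\e^2}{2}q_{tt}-|q|^2q-i\al\e\left(|q|^2q\right)_t=0,\qquad \al>0 .
\end{equation}
The distance $x$ and the retarded time $t$ are measured on the scale of the pulse, so that long pulses correspond to $\e\to0$.

Ivanov and Kamchatnov \cite{ik} used Whitham theory to classify the patterns produced by one jump of the intensity $I$ and the chirp $u$. The line $u=1/\al$ divides the modulationally stable states into two monotonicity regions. They showed that jumps across this line generate contact DSWs, which do not exist for the ordinary NLS equation. The approach was carried over to related equations \cite{k18,i20} and to data with two steps \cite{rg}. In these works the modulated form of the wave is assumed. Riemann--Hilbert asymptotics have been obtained for particular steps in derivative NLS (DNLS) equations \cite{xfc}.

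Less is known about pulses of general shape. The hydrodynamic limit has been justified for smooth solutions before breaking \cite{dl}. DiFranco and Miller mapped the stable dispersionless mNLS equations to those of the defocusing NLS equation \cite{dm1} (see also \cite{dmm}), and they analyzed special data in the unstable region \cite{dm2}. Limits valid after breaking go back to the theory of Lax and Levermore for the KdV equation \cite{ll}, which was extended to the defocusing NLS equation in Ref.~\cite{jlm}; see Ref.~\cite{kp} for recent work on general KdV data. Those spectral problems are self-adjoint, and that of Eq.~(\ref{mnls}) is not. There is also a second obstacle. Inside a contact DSW the edges of the spectral gap stay fixed while the mean intensity varies, so the edges do not determine the limit.

Here we overcome both obstacles and find the limit of $|q|^2$ for every bounded stable pulse at every distance. No smoothness, monotonicity or assumption on the spectrum is required. The Riemann problem is a special case. To our knowledge, no earlier result covers general inputs that cross the line $u=1/\al$.

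Section \ref{sec2} decomposes the intensity of a uniform flow into spectral components. Section \ref{sec3} gives the equations for their motion and states the result. The proof occupies sections \ref{sec4}--\ref{sec6}. Explicit wave structures are derived in section \ref{sec7}, and section \ref{sec8} concludes.

\section{Uniform flows}\label{sec2}

Equation (\ref{mnls}) is the compatibility condition of the systems \cite{kn,ik}
\begin{equation}\label{lax}
 \e\psi_t=\begin{pmatrix} iz&\Lambda q\\ \Lambda q^*&-iz\end{pmatrix}\psi,\qquad
 \e\psi_x=\begin{pmatrix} Z_0&\Lambda Z_1\\ \Lambda Z_2&-Z_0\end{pmatrix}\psi,\qquad \Lambda^2=1-2\al z,
\end{equation}
where
\[
 Z_0=-i\left(z^2+\tfrac12\Lambda^2|q|^2\right),\quad Z_1=(\al|q|^2-z)q+\tfrac{i\e}2q_t,\quad Z_2=(\al|q|^2-z)q^*-\tfrac{i\e}2q_t^* .
\]
We write $z=s+i\eta$ and $z_*=1/(2\al)$. The parameter of Ref.~\cite{ik} is given by $\lambda^2=(z_*-z)/2$.

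Let $T$ be the transfer matrix of (\ref{lax}) between two points of the $(t,x)$-plane. It has unit determinant. The change $\Lambda\to-\Lambda$ conjugates it by $\sigma_3$, and $\Lambda\to\Lambda^*$ replaces it by $\sigma_1T^*\sigma_1$. Hence $T_{22}$ is entire in $z$, and $\ln\|T\|$ is a nonnegative subharmonic function of $z$ that is even in $\eta$. For real $z\ge z_*$ the matrix $T$ is unitary. For real $z\le z_*$ it belongs to $SU(1,1)$:
\begin{equation}\label{su11}
 T_{11}=T_{22}^*,\qquad |T_{22}|^2=1+|T_{21}|^2,\qquad \|T\|=|T_{22}|+|T_{21}| .
\end{equation}
In this case $\arg T_{22}$ can be followed continuously along the path. It is additive under composition of paths up to an error of at most $\pi/2$.

For a uniform flow $q=\sqrt I\,e^{iut/\e}$, the gauge transformation $e^{iut\sigma_3/2\e}$ reduces the first matrix in (\ref{lax}) to
\[
 X_0=i(z-u/2)\sigma_3+\Lambda\sqrt I\,\sigma_1 .
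\]
Its eigenvalues are $\pm ip$, where
\begin{equation}\label{p}
 p^2=(z-u/2)^2-\Lambda^2I=(z-r_-)(z-r_+),\qquad r_\pm=\frac u2-\al I\pm\sqrt{I(1+\al^2I-\al u)} .
\end{equation}
The $r_\pm$ are the dispersionless Riemann invariants. We call the flow stable if they are real,
\begin{equation}\label{stab}
 I(1+\al^2I-\al u)\ge0 .
\end{equation}
Then $r_+\le z_*$ whenever $I>0$, because $p^2>0$ for $z>z_*$.

Choose the branch $p\sim z$ at infinity and put
\[
 \gamma(s)=\im p(s+i0),\qquad n(s)=\re p'(s+i0).
\]
In the gap $(r_-,r_+)$ we have $\gamma>0$ and $n=0$. Outside it $\gamma=0$ and $n\ge1$. With $c=(r_++r_-)/2$,
\begin{equation}\label{cauchy}
 p(z)=z-c+\frac1\pi\int\frac{\gamma(s)\,ds}{s-z},\qquad \im p=\eta+\Po\gamma,\qquad n=1-D\gamma .
\end{equation}
Here $\Po$ is the Poisson extension to the upper half-plane, $D=\partial_sH$, and $H$ is the Hilbert transform. Thus $\partial_\eta\Po f=-Df$ on the real axis.

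Let $\chi(s)=1$ if $u>1/\al$ and $r_+<s<z_*$, and let $\chi(s)=0$ otherwise. We define the spectral density of the intensity by
\begin{equation}\label{j}
 j(s)=\frac1\al\left[\frac{\gamma(s)}{\pi(z_*-s)}+2\chi(s)n(s)\right]\ge0,\qquad s<z_* .
\end{equation}
It satisfies
\begin{equation}\label{sumj}
 \int_{-\infty}^{z_*}j(s)\,ds=I .
\end{equation}
For $I=0$ both sides vanish. For $I>0$ we set $z=z_*$ in (\ref{cauchy}) and use $p(z_*)=|z_*-u/2|$. The first term in the bracket of (\ref{j}) then integrates to $\al I+(z_*-u/2)-|z_*-u/2|$. The second integrates to $2p(z_*)$ if $u>1/\al$ and to zero otherwise. This proves (\ref{sumj}).

\section{Motion of the spectral components}\label{sec3}

\subsection{Equations for the labels}

Let the input profile $I(y)\ge0$, $u(y)$ be bounded and measurable and satisfy (\ref{stab}). We use $y$ for the time at $x=0$. The quantities of section \ref{sec2} now depend on $y$, and we introduce
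\begin{equation}\label{GN}
 \Gamma_y(z)=\int_0^y\im p(y',z)\,dy',\qquad N_y(s)=\int_0^yn(y',s)\,dy',\qquad \Sigma_y(s)=\int_0^y\chi n\,dy' .
\end{equation}
The functions $\partial_s\gamma$ and $n-1$ have at worst inverse square root singularities, and they are bounded in $L^{3/2}(ds)$ uniformly in $y$. So on the real axis $\Gamma_y$ belongs to $W^{1,3/2}$ and has compact support, and $N_y=y-D\Gamma_y$. For almost every $s$, both $\Gamma_y(s)$ and $N_y(s)$ are continuous and nondecreasing in $y$, and their sum is strictly increasing.

For given $t$ and $x\ge0$ we look for a label $Y(s)=Y(t,x,s)$ and a compactly supported function $g\in W^{1,3/2}$ such that, for almost all $s$,
\begin{equation}\label{label}
 g(s)=\Gamma_{Y(s)}(s),\qquad N_{Y(s)}(s)+Dg(s)=t-2xs .
\end{equation}
The label will turn out to be the input time at which the component $s$ found at $(t,x)$ started. Without gaps, (\ref{label}) gives the straight rays $Y=t-2xs$. Equations of this type, which invert a counting function, are used to solve generalized hydrodynamics \cite{dsy,hd}, and the variational form below is of Lax--Levermore type \cite{ll}.

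The solution is unique. Indeed, for two solutions,
\[
 0\le\int(g-\tilde g)D(g-\tilde g)\,ds=-\int(\Gamma_Y-\Gamma_{\tilde Y})(N_Y-N_{\tilde Y})\,ds\le0 .
\]
Hence $g=\tilde g$, then $N_Y=N_{\tilde Y}$, and so $Y=\tilde Y$.

To construct the solution, take an interval $J=[s_1,s_2]$ that contains $z_*$ and all $r_\pm(y)$, at a positive distance from its ends. Put $y_1=t-2xs_2$ and $y_2=t-2xs_1$. Minimize
\begin{equation}\label{func}
 \frac12\int gDg\,ds+\int_J\left\{(N_{y_1}-t+2xs)\,g+\int_{y_1}^{y_2}n(y,s)\,[g-\Gamma_y]_+\,dy\right\}ds
\end{equation}
over $g\in H^{1/2}(\mathbb R)$ supported in $J$. The functional is strictly convex and coercive, and it is continuous because $H^{1/2}\subset L^3$. It therefore has a unique minimizer. The Euler--Lagrange condition says that $f=t-2xs-Dg$ belongs to $L^{3/2}(J)$ and that, almost everywhere in $J$,
\begin{itemize}
\item $f=N_{y_2}$ where $g>\Gamma_{y_2}$;
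\item $f=N_{y_1}$ where $g<\Gamma_{y_1}$;
\item $(g,f)=(\Gamma_Y,N_Y)$ with some $Y\in[y_1,y_2]$ elsewhere.
\end{itemize}
The first case does not occur, since the test function $h=[g-\Gamma_{y_2}]_+$ gives
\[
 \int hDh\,ds\le\int hD(g-\Gamma_{y_2})\,ds=\int h\,(t-2xs-y_2)\,ds\le0 .
\]
The second case is excluded in the same way. Thus
\begin{equation}\label{bounds}
 \Gamma_{y_1}\le g\le\Gamma_{y_2}\ \text{ on }\mathbb R,\qquad y_1\le Y\le y_2\ \text{ on }J .
\end{equation}
In particular $g$ vanishes near the ends of $J$. So $Dg\in L^{3/2}(\mathbb R)$, and $g'\in L^{3/2}$ by boundedness of $H$. Outside $J$ we have $g=\Gamma_y=0$, and the second equation in (\ref{label}) determines $Y$. This completes the construction.

Equations (\ref{label}) keep their form if $\Gamma_{y_1}$ is subtracted from $g$ and $\Gamma_y$, and $N_{y_1}-y_1$ is subtracted from $N_y$. Hence the labels on $J$ depend only on the part of the profile in $[y_1,y_2]$.

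We shall also use the harmonic function
\begin{equation}\label{U}
 U(t,x,z)=\im\theta+\Po g,\qquad \theta=tz-xz^2 .
\end{equation}
In terms of $U$, equations (\ref{label}) read $U=\Gamma_Y$ and $\partial_\eta U=N_Y$ on the real axis.

\subsection{The semiclassical limit}

Assume now that $I$ is also integrable. We allow any inputs of the form
\begin{equation}\label{input}
 q(y,0)=\tilde q^{\,\e}(y)\exp\left(\frac i\e\int_0^yu^\e\,dy'\right),\qquad
 \tilde q^{\,\e}\to\sqrt I\ \text{ in }L^2,\qquad u^\e\to u\ \text{ in }L^1_{\rm loc},
\end{equation}
with $\tilde q^{\,\e}$ and the real functions $u^\e$ bounded uniformly in $\e$. This includes sharp or smoothed fronts, weak noise and finitely many phase jumps.

Multiplication by $\exp[-i(t/\al-x/2\al^2)/\e]$ and a linear change of coordinates turn (\ref{mnls}) into the DNLS equation. For that equation Schwartz data give global Schwartz solutions, and the flow extends continuously to all of $L^2$ (Theorem 1.1 of Ref.~\cite{hknv}; see also \cite{bp}). So $q$ is defined for all $x$. Let
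\[
 E^-(t,x)=\int_{-\infty}^t|q|^2dt',\qquad E^+(t,x)=\int_t^\infty|q|^2dt' .
\]

The result of this paper is the following. {\it For every bounded, stable, finite-energy profile, for every family of inputs (\ref{input}), and for all $t$ and $x\ge0$,}
\begin{equation}\label{main}
 \lim_{\e\to0}E^-(t,x)=\int_{-\infty}^{z_*}ds\int_{-\infty}^{Y(t,x,s)}j(y,s)\,dy .
\end{equation}
{\it Moreover, the transfer matrix $T$ from $(t,x)$ to $(t',x)$ satisfies}
\begin{equation}\label{main2}
 \e\ln\|T(z)\|\to|U(t',x,z)-U(t,x,z)|\quad\text{\it in }L^1_{\rm loc}(\eta>0).
\end{equation}

By (\ref{main}), $|q|^2$ converges weakly to the mean intensity $\bar I$, the $t$-derivative of the right-hand side. By (\ref{main2}), $\partial_tU$ is the local Lyapunov exponent. The intervals of the real axis where it does not vanish are the local gaps, whose edges play the role of the Whitham Riemann invariants.

It is enough to prove these statements for Schwartz inputs. Indeed, for each fixed $\e$ we may mollify and cut off the input so slightly that $E^-$ and $\e\ln\|T\|$ change by less than $\e$ on $|z|\le1/\e$. We may also pass to subsequences in $\e$, because the limits to be found do not depend on them.

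\section{Jost solutions}\label{sec4}

\subsection{Trace formula}

We recall the standard properties of the Jost solutions for a Schwartz potential at fixed $\e$ \cite{kn,ps}. For $\eta\ge0$ there are solutions $\psi^\pm$ of both systems (\ref{lax}) with
\[
 \psi^-e^{i\theta/\e}\to(0,1)^T\quad(t\to-\infty),\qquad \psi^+e^{-i\theta/\e}\to(1,0)^T\quad(t\to+\infty).
\]
These products are analytic and bounded for $\eta>0$, and continuous up to the real axis. The functions $a^-=\psi_2^-e^{i\theta/\e}$ and $a^+=\psi_1^+e^{-i\theta/\e}$ are smooth on the real axis and obey
\begin{equation}\label{aasym}
 a^\pm(z_*)=1,\qquad a^\pm=e^{-i\al E^\pm/\e}+O(1/|z|)\quad(z\to\infty),
\end{equation}
uniformly in $t$. The Wronskian $a(z)=\det(\psi^+,\psi^-)$ is independent of $t$ and $x$, and equals $a^-$ at $t=+\infty$. By the symmetries of section \ref{sec2}, $|a^\pm|\ge1$ for $s\le z_*$ and $|a^\pm|\le1$ for $s\ge z_*$.

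For either sign, let $\ell=\e\ln|a^\pm|$ for $s<z_*$ and $\ell=0$ for $s\ge z_*$. Put
\[
 B=\e\,\partial_s\arg a^\pm-D\ell,\qquad s<z_* .
\]
We claim that
\begin{equation}\label{trace}
 \ell\ge0,\qquad B\ge0,\qquad \al E^\pm=\int_{-\infty}^{z_*}\left[B+\frac{\ell}{\pi(z_*-s)}\right]ds .
\end{equation}
This is a form of the known trace formula for the DNLS mass \cite{bp}.

To derive it, let $\mathcal O(z)$ be the outer function with $\e\ln|\mathcal O|=\Po\ell$ and with $\e\arg\mathcal O=H\ell$ on the axis. Since $a^\pm$ is bounded, $|a^\pm/\mathcal O|\le1$ for $\eta>0$, with equality on the half-line $s<z_*$. By the Cauchy--Riemann equations, the phase of $a^\pm/\mathcal O$ is nondecreasing along this half-line. This gives $B\ge0$. Next, $a^\pm$ does not vanish for $s\le z_*$ at any $t$. Continuity in $t$ and (\ref{aasym}) then show that $\e\arg a^\pm$ grows by exactly $\al E^\pm$ between $s=-\infty$ and $s=z_*$. Finally $H\ell\in L^2$, so it tends to zero along a sequence $s\to-\infty$, and $H\ell(z_*)$ is the integral of the second term in (\ref{trace}). This proves the formula.

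The function $\e\ln\|\psi^\pm e^{\mp i\theta/\e}\|$ is subharmonic and bounded above for $\eta>0$. Its boundary values do not exceed $\ell+\e$. We have
\[
 \sup_{s'<z_*}\frac{(z_*-s')\eta}{|s'-z|^2}=\frac{\kappa(z)}2,\qquad \kappa(z)=\tan\frac{\arg(z-z_*)}2\le\frac{2|z-z_*|}\eta .
\]
So (\ref{trace}) gives $\Po\ell\le\al E^\pm\kappa/2$, and
\begin{equation}\label{apriori}
 \e\ln\|\psi^\pm\|\le\mp\im\theta+\tfrac12\al E^\pm\kappa(z)+\e .
\end{equation}
Together with conservation of energy, this is the only a priori bound at $x>0$ that we need.

\subsection{Asymptotics at the input}

Let $T^0$ be the transfer matrix from $(y,0)$ to $(y',0)$, where $y<y'$. Then
\begin{align}
 \limsup\e\ln\|T^0(z)\|&\le\Gamma_{y'}(z)-\Gamma_y(z), && \eta>0,\label{in1}\\
 -\e\arg T^0_{22}(s)&\to\int_y^{y'}\left[\frac u2+(1-2\chi)\re p\right]dy'', && s<z_*,\label{in2}
\end{align}
and the convergence in (\ref{in2}) is bounded on compact sets of $s$.

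To see this, remove the phase in (\ref{input}) by a diagonal gauge transformation, which accounts for the term $u/2$. The new coefficient matrix is bounded and tends to $X_0(y)$ in $L^1_{\rm loc}$. Cut the interval into blocks of length $\e R$, and let $\bar X$ be the mean of $X_0$ over a block. By Gronwall's inequality, the transfer matrix of the block differs from $e^{R\bar X}$ by at most $C_R$ times the mean deviation of the coefficient from $\bar X$. For $s<z_*$ the same holds for the phase of the $22$ entry. These deviations, multiplied by $\e R$ and summed over the blocks, tend to zero.

Norms are submultiplicative, and phases are additive up to $\pi/2$ per block. We may therefore let $\e\to0$ and then $R\to\infty$. In this limit $R^{-1}\ln\|e^{RX_0}\|\to\im p$, which gives (\ref{in1}). Also,
\[
 (e^{RX_0})_{22}=\cos pR-i(s-u/2)\frac{\sin pR}{p}
\]
has phase $-R\operatorname{sgn}(s-u/2)|\re p|+O(1)$. If $u\le1/\al$, the point $u/2$ lies in $[r_-,r_+]$, and otherwise it lies to the right of $z_*$. Hence $\operatorname{sgn}(s-u/2)|\re p|=(1-2\chi)\re p$ for $s<z_*$, which gives (\ref{in2}).

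Now define the nonnegative harmonic functions
\[
 C^-(z)=\int_{-\infty}^0(\im p-\eta)\,dy,\qquad C^+(z)=\int_0^\infty(\im p-\eta)\,dy .
\]
They are finite because $\int\gamma\,ds=O(I)$. We shall show that, in $L^1_{\rm loc}(\eta>0)$,
\begin{equation}\label{in3}
 \e\ln\|\psi^\pm(y,0)\|\to C^\pm\mp\Gamma_y,\qquad \e\ln|a|\to C^++C^- .
\end{equation}
Apply (\ref{apriori}) far in the tail of the pulse, where $E^\pm$ is small, and continue to $y$ with (\ref{in1}). This gives the first relation as an upper bound. The second follows as an upper bound from $|a|\le\|\psi^+\|\|\psi^-\|$.

For the lower bound, take $z$ in the open set $\Omega$ where $\eta>1+|\Lambda|\sup|q(\cdot,0)|$, the supremum being taken over $\e$ as well. The ratio $w=(\psi_1^-/\psi_2^-)\exp(-i\int_0^yu^\e/\e)$ solves
\[
 \e w_y=F(w)\equiv i(2z-u^\e)w+\Lambda(\tilde q-\tilde q^*w^2),\qquad \e\ln a=\Lambda\int\tilde q^*w\,dy .
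\]
The disc $|w|\le1$ is invariant, and in it $\re[(F(w)-F(w_1))(w-w_1)^*]\le-|w-w_1|^2$. Consequently
\[
 \|w-w_1\|_{L^2}\le\|F(w_1)-\e\,\partial_yw_1\|_{L^2}
\]
for any smooth compactly supported $w_1$ with $|w_1|\le1$. Taking $w_1=0$ shows that $\e\ln|a|$ is locally bounded in $\Omega$. Let $w_0(y)$ be the root of the limiting equation $F=0$ in the disc. Taking $w_1$ close to $w_0$ in $L^2$ shows that $w\to w_0$. Since $\Lambda\sqrt I\,w_0=i(z-u/2)-ip$, we get $\e\ln|a|\to C^++C^-$ in $\Omega$.

We now use a standard compactness theorem (Ref.~\cite{hor}, Theorems 3.2.12 and 3.2.13). A sequence of subharmonic functions on a domain that is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function. In the second case the restrictions to line segments converge weakly as well.

Any limit of $\e\ln|a|$ is thus subharmonic, is at most $C^++C^-$, and equals this harmonic function on $\Omega$. By the maximum principle it equals $C^++C^-$ everywhere. The inequality $|a|\le\|\psi^+\|\|\psi^-\|$ then forces equality in the first relation of (\ref{in3}) too.

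\section{Growth exponents at a finite distance}\label{sec5}

\subsection{Compactness}

Fix $(t,x)$. Let $T_y$ be the transfer matrix from $(y,0)$ to $(t,x)$, and put $d_y^\e=\e\ln\|T_y\|$. From now on $y$ is rational. Since $T_y$ maps Jost solutions to Jost solutions, Cramer's rule gives
\begin{equation}\label{cramer}
 \max_\pm\frac{\|\psi^\pm(t,x)\|}{\|\psi^\pm(y,0)\|}\le\|T_y\|\le\frac1{|a|}\sum_\pm\|\psi^\pm(t,x)\|\,\|\psi^\mp(y,0)\| .
\end{equation}

The bound (\ref{apriori}) is singular on the real axis. To cross the axis we use the following inequality for nonnegative subharmonic functions $f$:
\begin{equation}\label{weight}
 \sup_{|z|\le R}f\le\frac C{R^3}\int_{|z|\le4R}|\eta|\,f\,ds\,d\eta .
\end{equation}
For its proof, bound $f$ by its Poisson integral over the square with vertices $\pm R'$, $\pm iR'$, where $2R\le R'\le4R$. The density of harmonic measure vanishes linearly at a right angle, so it is at most $C|\eta|/R^2$. Averaging over $R'$ gives (\ref{weight}).

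By (\ref{apriori}) and (\ref{cramer}), on bounded parts of the upper half-plane we have $d_y^\e\le C/\eta+G$. Here $G=-\e\ln|a/\mathcal O|\ge0$, with $\mathcal O$ the outer function for $a$. The function $G$ is superharmonic, and it is locally bounded in $\Omega$ uniformly in $\e$. Apply the mean value inequality to $G$ on large discs that touch the real axis and have centers on a horizontal segment in $\Omega$. Integration over the centers shows that $\int\eta G\,ds\,d\eta$ is bounded on each half-disc. So, by (\ref{weight}), $d_y^\e$ is locally bounded in the whole plane uniformly in $\e$.

We can now choose a subsequence along which $d_y^\e\to d_y$ in $L^1_{\rm loc}(\mathbb C)$ for all $y$, and
\[
 \e\ln\|\psi^\pm(t,x)\|\to A^\pm+C^\pm\quad\text{in }L^1_{\rm loc}(\eta>0).
\]
The limits $d_y$ and $A^\pm$ are subharmonic. The limit $-\infty$ is excluded by $|a|\le\|\psi^+\|\|\psi^-\|$. This inequality, together with (\ref{in3}) and (\ref{cramer}), gives
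\begin{equation}\label{tree}
 A^++A^-\ge0,\qquad d_y=\max(A^++\Gamma_y,\ A^--\Gamma_y),\qquad \eta>0 .
\end{equation}
The second relation holds at every point, because both sides are subharmonic.

\subsection{Comparison with the labels}

Our aim is to show that the function
\[
 W=\max(A^++U,\ A^--U)
\]
vanishes. It is nonnegative and subharmonic for $\eta>0$. Since $g$ is bounded and supported in $s\le z_*$, we have $|\Po g|\le C\kappa$. Then (\ref{apriori}) gives
\begin{equation}\label{Wk}
 0\le W\le C\kappa(z).
\end{equation}
Extend $W$, $U$ and $\Gamma_y$ as even functions of $\eta$. The main step is to prove that $W$ is subharmonic across the real axis. We compare with the whole family $|U-\Gamma_y|$, in the spirit of Kruzhkov's method for conservation laws \cite{kru}.

By (\ref{tree}), $d_y\le W+|U-\Gamma_y|$. Also, at each nonreal point $z$ there is a sign $\sigma$, independent of $y$, such that
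\[
 d_y(z)\ge W(z)+f(z),\qquad f=\sigma(U-\Gamma_y).
\]
In particular $W$ is locally bounded. Let $\langle\cdot\rangle_r$ denote the mean over the disc of radius $r$. Since $d_y\le\langle d_y\rangle_r$, we obtain for every $y$
\begin{equation}\label{defect}
 W(z)-\langle W\rangle_r(z)\le\langle|f|\rangle_r(z)-f(z).
\end{equation}

We need the behavior of $f$ near the axis. Up to a polynomial, $U-\Gamma_y$ is the imaginary part of the Cauchy integral $\Phi$ of $g-\Gamma_y\in W^{1,3/2}$. The function $\Phi$ is bounded and H\"older continuous for $\eta\ge0$, and $\Phi'\in L^{3/2}$ on the axis. For almost every $s$, the quotient $[\Phi(z)-\Phi(s)]/(z-s)$ has boundary values that are continuous at $s$ and bounded by a multiple of the maximal function of $\Phi'$ at $s$. By the Phragm\'en--Lindel\"of principle it has both properties in the closed half-plane. Therefore, for almost all $s$ and for $|\zeta|\le1$,
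\begin{align}
 f(s+\zeta)&=f(s)+f'(s)\re\zeta+\sigma(N_Y-N_y)|\im\zeta|+o(|\zeta|),\label{diff}\\
 |f(s+\zeta)-f(s)|&\le M_y(s)|\zeta|,\qquad M_y\in L^{3/2}_{\rm loc}.\label{maxf}
\end{align}
Here $Y=Y(s)$ and $f(s)=\sigma(\Gamma_Y-\Gamma_y)$. Moreover $f'(s)=0$ at almost all points where $f(s)=0$.

Let $z=s+i\eta$ with $0<|\eta|\le r$. If $\sigma=+$, choose $y$ slightly below $Y(s)$. If $\sigma=-$, choose $y$ slightly above it. In both cases $f(s)\ge0$, and $|N_Y-N_y|$ is as small as we like. If $f(s)>0$, then $|f|=f$ near $s$, and the terms with $f'(s)$ cancel in (\ref{defect}). If $f(s)=0$, these terms are absent. Thus the right-hand side of (\ref{defect}) is at most $|N_Y-N_y|\,r+o(r)$. It follows that, for almost every $s$,
\begin{equation}\label{small}
 r^{-1}\left[W-\langle W\rangle_r\right]_+(s+i\eta)\to0\qquad(r\to0,\ 0<|\eta|\le r).
\end{equation}
To dominate this expression, use instead a fixed $y\le y_1$ for $\sigma=+$ and a fixed $y\ge y_2$ for $\sigma=-$. By (\ref{bounds}), $f\ge0$ on the whole axis. By (\ref{maxf}), the expression in (\ref{small}) is then at most $4M_y(s)$.

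For a test function $\varphi\ge0$ in the plane,
\[
 \int W\Delta\varphi\,ds\,d\eta=\lim_{r\to0}\frac8{r^2}\int\left(\langle W\rangle_r-W\right)\varphi\,ds\,d\eta .
\]
The integrand is nonnegative for $|\eta|>r$. The negative contribution of the strip $|\eta|\le r$ tends to zero by (\ref{small}) and dominated convergence. Hence $W$ is subharmonic in the whole plane.

Now (\ref{Wk}) and (\ref{weight}) show that $W$ is bounded, so it is constant by Liouville's theorem. Since $\kappa\to0$ on the half-line $s>z_*$, the constant is zero. With (\ref{tree}) this yields
\begin{equation}\label{exps}
 A^\pm=\mp U,\qquad d_y=|U-\Gamma_y| .
\end{equation}
Applying (\ref{cramer}) to the points $(t,x)$ and $(t',x)$ proves (\ref{main2}).

\section{Mean intensity}\label{sec6}

\subsection{Phase of the transfer matrix}

The exponents (\ref{exps}) contain no information about $\chi$. This information is carried by the phase
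\[
 \rho_y(s)=-\e\arg(T_y)_{22},\qquad s<z_* .
\]
We first show that for every test function $\varphi(s)\ge0$ supported in $s<z_*$,
\begin{equation}\label{phasebound}
 \limsup\left|\int\varphi\,\partial_s\rho_y\,ds\right|\le\int\varphi\,|N_Y-N_y|\,ds .
\end{equation}

Put $L=\e\ln|(T_y)_{22}|$. This function is subharmonic in the plane, and $L\le d_y^\e$. On the half-line $s<z_*$, relations (\ref{su11}) give $L\ge0$ and $L\ge d_y^\e-\e$, and the Cauchy--Riemann equations give $\partial_\eta L=\partial_s\rho_y$. In particular the family $L$ is precompact in $L^1_{\rm loc}$, and hence locally uniformly integrable.

Let $K(\eta)=\int\varphi(s)L(s+i\eta)\,ds$. Subharmonicity implies $K''\ge-\int\varphi''L\,ds$. Integrating twice in each direction from $\eta=0$, we get for $\eta>0$
\[
 |K'(0)|\le\frac{\max_\pm K(\pm\eta)-K(0)}{\eta}+\int_{-\eta}^{\eta}d\eta'\int|\varphi''|\,|L(s+i\eta')|\,ds .
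\]
The last term tends to zero with $\eta$, uniformly in $\e$. By (\ref{exps}) and convergence on segments, the upper limit of the first term as $\e\to0$ is at most
\[
 \frac1\eta\int\varphi\,\Big(|U-\Gamma_y|(s+i\eta)-|U-\Gamma_y|(s)\Big)\,ds .
\]
Letting $\eta\to0$ and using (\ref{diff}) and (\ref{maxf}), we obtain (\ref{phasebound}).

Phases are additive up to a bounded error, so (\ref{in2}) implies
\[
 \partial_s(\rho_y-\rho_{y'})\to(N_{y'}-2\Sigma_{y'})-(N_y-2\Sigma_y)
\]
in the sense of distributions. Along a further subsequence, $\partial_s\rho_y+N_y-2\Sigma_y$ therefore has a limit $\mu$ that does not depend on $y$. By (\ref{phasebound}), $\mu$ is a locally integrable function, and
\[
 |\mu-N_y+2\Sigma_y|\le|N_Y-N_y|
\]
almost everywhere, for all rational $y$. Letting $y\to Y(s)$ gives $\mu=N_Y-2\Sigma_Y$. Thus
\begin{equation}\label{phase}
 \partial_s\rho_y\to(N_Y-N_y)-2(\Sigma_Y-\Sigma_y).
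\end{equation}
In words, each spectral component keeps the value of $\chi$ that it had at the input.

\subsection{Energy balance}

Take $y\le y_1$ and put $\delta=\int_{-\infty}^yI\,dy'$. Let $a^-$, $\ell$, $B$ refer to $\psi^-$ at $(t,x)$, and let $a_0^-$, $\ell_0$, $B_0$ refer to $\psi^-$ at $(y,0)$. The relation $\psi^-(t,x)=T_y\psi^-(y,0)$ and (\ref{su11}) give, for $s<z_*$,
\begin{equation}\label{compose}
 |\ell-d_y^\e|\le\ell_0+2\e,\qquad \e\arg a^-=\theta-ys-\rho_y+\e\arg a_0^-+O(\e).
\end{equation}
For $s\ge z_*$ both $\ell$ and $d_y^\e$ vanish. By (\ref{exps}) and (\ref{bounds}), $d_y^\e\to g-\Gamma_y$ weakly on the real axis.

Let $0\le\varphi\le1$ be a test function supported in $(s_1,z_*)$. Then $D\varphi$ is bounded and decays as $s^{-2}$. By the trace formula (\ref{trace}) at $(y,0)$, the terms $\ell_0$ and $\e\,\partial_s\arg a_0^-=B_0+D\ell_0$ contribute at most $C_\varphi\delta+o(1)$ to the integrals below. By the same formula at $(t,x)$, the region $s<-R$ contributes $O(1/R)$ to $\int\ell D\varphi\,ds$, uniformly in $\e$. Hence (\ref{phase}) and (\ref{compose}) give, up to an error $C_\varphi\delta+o(1)$,
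\begin{align*}
 \int\varphi B\,ds&=\int\varphi\,\e\,\partial_s\arg a^-\,ds-\int\ell\,D\varphi\,ds\\
 &\simeq\int\varphi\left[t-2xs-y-N_Y+N_y+2(\Sigma_Y-\Sigma_y)-D(g-\Gamma_y)\right]ds\\
 &=2\int\varphi\,(\Sigma_Y-\Sigma_y)\,ds .
\end{align*}
In the last step we used (\ref{label}) and $N_y=y-D\Gamma_y$. Similarly, $\ell$ may be replaced by $\Gamma_Y-\Gamma_y$ in the second term of (\ref{trace}) once it is multiplied by $\varphi$. Both terms of (\ref{trace}) are nonnegative, so
\[
 \liminf E^-\ge\int ds\,\varphi(s)\int_y^{Y(s)}j(y',s)\,dy'-C_\varphi\delta .
\]
Let $y\to-\infty$ and then $\varphi\uparrow1$. Since $j=0$ for $s<s_1$, we find
\begin{equation}\label{lowm}
 \liminf E^-\ge\int_{-\infty}^{z_*}ds\int_{-\infty}^{Y(s)}j\,dy .
\end{equation}

For $\psi^+$ take $y\ge y_2$. Now $d_y^\e\to\Gamma_y-g$ on the axis. Since $T_{11}=T_{22}^*$, we have
\[
 \e\arg a^+=-\theta+ys+\rho_y+\e\arg a_0^++O(\e).
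\]
The same computation gives $2(\Sigma_y-\Sigma_Y)$ for $B$, and therefore
\begin{equation}\label{lowp}
 \liminf E^+\ge\int_{-\infty}^{z_*}ds\int_{Y(s)}^{\infty}j\,dy .
\end{equation}
By (\ref{sumj}), the right-hand sides of (\ref{lowm}) and (\ref{lowp}) add up to $\int I\,dy$. By conservation of energy, this is also the limit of $E^-+E^+$. So both bounds are attained, and (\ref{main}) is proved.

\section{Wave structures}\label{sec7}

In the examples we also allow profiles of infinite duration. They are understood as pulses cut off outside a long interval that contains $[y_1,y_2]$. By section \ref{sec3}, the cutoff does not affect the mean intensity. By uniqueness, it suffices in each case to exhibit a solution of (\ref{label}).

\subsection{Superposition of contact shocks}

Equations (\ref{label}) involve the input only through $r_\pm(y)$. Each pair $r_-\le r_+<z_*$ corresponds to two states, one in each monotonicity region:
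\[
 I_{1,2}=\frac{z_*-c\mp p(z_*)}{\al},\qquad u_{1,2}=\frac1\al\mp2p(z_*).
\]
The choice between them can be made independently at every $y$. It does not affect $U$ or $Y$, and it enters (\ref{main}) linearly through $\chi$. Thus the contributions of different switches to the mean intensity simply add. This holds on any stable background and at any distance, including regions occupied by cnoidal or multiphase shocks.

The kernel is explicit when $r_\pm$ are constant. Then $\Gamma_y=y\gamma$ and $N_y=yn$, and (\ref{label}) is solved by
\begin{equation}\label{Uc}
 U=\im\left\{p(z)\,[t-x(z+c)]\right\}.
\end{equation}
The labels are $Y=t-x(s+c)$ in the gap and $Y=t-xV(s)$ outside it, where
\[
 V(s)=2s-\frac{(r_+-r_-)^2}{4(s-c)} .
\]
For an input $I(y)$ that switches between $I_1$ and $I_2$ in any manner, (\ref{main}) becomes
\begin{equation}\label{contact}
 \bar I(t,x)=\frac1{p(z_*)}\int_{r_+}^{z_*}I\big(t-xV(s)\big)\,p'(s)\,ds .
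\end{equation}
This formula describes any number of overlapping contact DSWs.

For one jump from $I_2$ to $I_1$ it gives
\[
 \bar I=I_2-\frac2\al\,p(s_0),\qquad V(s_0)=\frac tx,\qquad r_+<s_0<z_* .
\]
The edges $V(r_+)$ and $V(z_*)$ coincide with those found in Ref.~\cite{ik}. The trigonometric wave of that paper has the period average $\al\bar I=\nu_3-\sqrt{(\nu_3-\nu_1)(\nu_3-\nu_2)}$, in the notation used there. With $\lambda_3^2=\lambda_4^2=(z_*-s_0)/2$ this equals $\al I_2-2p(s_0)$, in agreement with (\ref{contact}).

\subsection{Pulses at the instability threshold}

Let $I(y)$ be arbitrary and let $u=1/\al+\al I$. Then $r_+=r_-=z_*-\al I/2$, so $\gamma=0$, $n=1$ and $Y=t-2xs$. The density $j$ equals $2/\al$ on $(r_+,z_*)$ and vanishes elsewhere. Substituting $s=z_*-\al w/2$ in (\ref{main}), we obtain
\begin{equation}\label{alt}
 \bar I(t,x)=\operatorname{meas}\left\{w>0:\ w<I\left(t-x/\al+\al xw\right)\right\}.
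\end{equation}
On this line the dispersionless equations reduce to the Hopf equation $I_x+(1/\al-\al I)I_t=0$. Suppose that $I$ is smooth and positive and that the multivalued solution has simple branches $w_0<w_1<\dots<w_{2k}$ at $(t,x)$. Then (\ref{alt}) reads
\[
 \bar I=w_0-w_1+\dots+w_{2k}.
\]
The same alternating sum is known to give the zero-dispersion limit of the Benjamin--Ono equation \cite{mx,ger}.

The expansion into vacuum considered in Ref.~\cite{ik}, with $\al=1$, $I^L=0$, $I^R=1$ and $u^R=2$, is of this type. For it (\ref{alt}) gives $\bar I=t/x$ in the region $0<t<x$.

\subsection{Riemann problem}

Let the input have one jump at $y=0$, with gaps $\mathcal G^L$ for $y<0$ and $\mathcal G^R$ for $y>0$, and let $x>0$. For a real number $s_0$, form the set
\[
 \mathcal G=\big(\mathcal G^R\cap\{s\le s_0\}\big)\cup\big(\mathcal G^L\cap\{s\ge s_0\}\big).
\]
It consists of $k\le2$ intervals. Let $\mathcal R(z)$ be the monic polynomial whose zeros are their ends. Define $P'=Q/\sqrt{\mathcal R}$, with $Q$ a polynomial of degree $k+1$, by requiring that $P'=t-2xz+O(z^{-2})$ and that the integral of $P'$ over each interval vanish. Then $U=\im P$ can be normalized to vanish on the real axis outside $\mathcal G$, while $\partial_\eta U=0$ on $\mathcal G$.

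We impose $U(s_0)=0$ if $s_0\in\mathcal G^L\cap\mathcal G^R$, and $Q(s_0)=0$ otherwise. This condition fixes $t/x$ as a function of $s_0$. The function is continuous, by the usual harmonic and soliton limits, and behaves as $2s_0$ at infinity. So every ray is reached.

In the first case $U$ has the form (\ref{Uc}). In the second, $Q$ has one zero inside each interval, one at $s_0$, and no others. In both cases $U$ and $\partial_\eta U$ are nonnegative for $s<s_0$ and nonpositive for $s>s_0$. Hence (\ref{label}) holds, with labels $Y\ge0$ for $s<s_0$ and $Y\le0$ for $s>s_0$.

When $s_0$ is an end of $\mathcal G$, the condition $Q(s_0)=0$ is the self-similar solution of the Whitham equations written in the form of Ref.~\cite{ffm}. It describes a rarefaction wave for $k=1$ and a cnoidal DSW for $k=2$, as in Refs.~\cite{el95,ik}. For all pairs of stable states, (\ref{main}) gives
\begin{equation}\label{riem}
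 \bar I=\frac1\al\,\partial_t\int_{-\infty}^{z_*}\left[\frac{U(s)}{\pi(z_*-s)}+2\chi(s)\,\partial_\eta U(s)\right]ds,
\end{equation}
where $\chi=\chi^R$ for $s<s_0$ and $\chi=\chi^L$ for $s>s_0$. While $s_0$ lies outside both gaps, the set $\mathcal G$ does not change, and $\bar I$ varies precisely when $\chi^L(s_0)\ne\chi^R(s_0)$. This is the general criterion for a contact region.

\section{Conclusion}\label{sec8}

We have found the semiclassical limit of the intensity in the mNLS equation for arbitrary bounded stable pulses of finite energy, at all distances. The limit is derived from the equation itself, without a modulation ansatz, and it is insensitive to the small perturbations allowed in (\ref{input}). The local spectrum is determined by the Riemann invariants of the input alone. The mean intensity requires one more piece of information, namely the monotonicity region in which each spectral component started. The two-valued correspondence found in Ref.~\cite{ik} for one jump is the simplest instance of this dependence. For general pulses it leads to linear superposition of contact shocks.

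The result concerns the weak limit and the growth exponents. It does not give the phases of individual oscillations or a rate of convergence. It also does not cover modulationally unstable inputs or the Raman effect. Within these limits, formulas (\ref{contact}) and (\ref{alt}) are explicit predictions for the intensity recorded by a detector that averages over the fast oscillations.

\begin{thebibliography}{99}

\bibitem{eh} G. A. El and M. A. Hoefer, Physica D {\bf 333}, 11 (2016).

\bibitem{xu} G. Xu, M. Conforti, A. Kudlinski, A. Mussot, and S. Trillo, Phys. Rev. Lett. {\bf 118}, 254101 (2017).

\bibitem{ik} S. K. Ivanov and A. M. Kamchatnov, Phys. Rev. A {\bf 96}, 053844 (2017); arXiv:1709.04155.

\bibitem{k18} A. M. Kamchatnov, J. Phys. Commun. {\bf 2}, 025027 (2018); arXiv:1710.05159.

\bibitem{i20} S. K. Ivanov, Phys. Rev. A {\bf 101}, 053827 (2020).

\bibitem{rg} H.-Y. Ren and R. Guo, arXiv:2609.29624.

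\bibitem{xfc} J. Xu, E. Fan, and Y. Chen, Math. Phys. Anal. Geom. {\bf 16}, 253 (2013); see also arXiv:2212.08337.

\bibitem{dl} B. Desjardins and C.-K. Lin, J. Math. Anal. Appl. {\bf 260}, 546 (2001).

\bibitem{dm1} J. C. DiFranco and P. D. Miller, Physica D {\bf 237}, 947 (2008); arXiv:nlin/0702028.

\bibitem{dmm} J. C. DiFranco, P. D. Miller, and B. K. Muite, arXiv:1111.1036.

\bibitem{dm2} J. C. DiFranco and P. D. Miller, arXiv:1208.1541.

\bibitem{ll} P. D. Lax and C. D. Levermore, Commun. Pure Appl. Math. {\bf 36}, 253, 571, 809 (1983).

\bibitem{jlm} S. Jin, C. D. Levermore, and D. W. McLaughlin, Commun. Pure Appl. Math. {\bf 52}, 613 (1999).

\bibitem{kp} {\it Hydrodynamic large deviations for the Airy lines and the zero dispersion limit of the Kadomtsev--Petviashvili equation}, arXiv:2612.23660.

\bibitem{kn} D. J. Kaup and A. C. Newell, J. Math. Phys. {\bf 19}, 798 (1978).

\bibitem{dsy} B. Doyon, H. Spohn, and T. Yoshimura, Nucl. Phys. B {\bf 926}, 570 (2018); arXiv:1704.04409.

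\bibitem{hd} F. H\"ubner and B. Doyon, arXiv:2406.18322 and arXiv:2411.04922.

\bibitem{hknv} B. Harrop-Griffiths, R. Killip, M. Ntekoume, and M. Vi\c{s}an, arXiv:2204.12548.

\bibitem{bp} H. Bahouri and G. Perelman, Invent. Math. {\bf 229}, 639 (2022).

\bibitem{ps} D. E. Pelinovsky and Y. Shimabukuro, Int. Math. Res. Not. {\bf 2018}, 5663 (2018).

\bibitem{hor} L. H\"ormander, {\it Notions of Convexity} (Birkh\"auser, Boston, 1994).

\bibitem{kru} S. N. Kruzhkov, Math. USSR Sb. {\bf 10}, 217 (1970).

\bibitem{mx} P. D. Miller and Z. Xu, Commun. Pure Appl. Math. {\bf 64}, 205 (2011).

\bibitem{ger} P. G\'erard, C. R. Math. {\bf 362}, 619 (2024).

\bibitem{ffm} H. Flaschka, M. G. Forest, and D. W. McLaughlin, Commun. Pure Appl. Math. {\bf 33}, 739 (1980).

\bibitem{el95} G. A. El, V. V. Geogjaev, A. V. Gurevich, and A. L. Krylov, Physica D {\bf 87}, 186 (1995).

\end{thebibliography}

\end{document}
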